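# A short proof of the Fernández de Bobadilla–Kollár counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández de Bobadilla and Kollár found a family of normal cubic fourfolds with canonical singularities that is a homotopy fiber bundle but is not topologically locally trivial. We give a short, complete proof of their result for the same family and all the same parameters. The homotopy statement follows from a cover by two open sets. The fibers are told apart by one local homology group, which is computed from the same cover.

## 1. The theorem

A proper morphism $\pi:X\to C$ is a *homotopy fiber bundle* if $C$ is covered by open sets $D$ such that $\pi^{-1}(t)\hookrightarrow\pi^{-1}(D)$ is a homotopy equivalence for every $t\in D$.

For $x,y\in\mathbb C^3$ put

$$
M_t(x)=\begin{pmatrix}tx_1&x_2&x_3\\ x_2&tx_3&x_1\\ x_3&x_1&tx_2\end{pmatrix},
\qquad f_t(x,y)=y^{\mathsf T}M_t(x)\,y .
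$$

Let $C=\{t\in\mathbb C: t\ne0,\ t^3\ne-8\}$, let

$$
X=\{([x:y],t)\in\mathbb P^5\times C: f_t(x,y)=0\},
$$

and let $\pi:X\to C$ be the projection. For a subset $A\subset X$, we write $A_t$ and $A_D$ for its parts over $t\in C$ and over $D\subset C$. Let $P\subset\mathbb P^5$ be the plane $y=0$.

The following is the main result of [FK], where it is Example 19.

**Theorem (Fernández de Bobadilla–Kollár).**

1. *For every $t\in C$, the singular set of $X_t$ is $P$, and $X_t$ is normal with canonical singularities. The total space $X$ is normal.*
2. *For every open disc $D\subset C$ and every $t\in D$, the inclusion $X_t\hookrightarrow X_D$ is a homotopy equivalence. Thus $\pi$ is a homotopy fiber bundle.*
3. *If $s,t\in C$ with $t^3=1$ and $s^3\neq1$, then $X_t$ is not homeomorphic to $X_s$. Thus $\pi$ is not topologically locally trivial over any neighborhood of $t$.*

In [FK] the condition on $t$ in (3) is written as $\xi t^3-3t+2\xi=0$ for some $\xi$ with $\xi^3=1$. This polynomial equals $\xi(t-\xi)^2(t+2\xi)$, and $-2\xi\notin C$. So on $C$ the condition is exactly $t^3=1$.

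### Previous work

Fernández de Bobadilla [F] constructed the first such families of cubic hypersurfaces, with non-normal fibers. The Theorem shows that normality does not help, which answers a question asked in the first version of [KP].

The proof of (2) in [FK] passes to the affine cones. It needs their Milnor fibrations to exist with radii independent of $t$, a verification left there as a direct computation. It then uses Ehresmann's theorem to compare the links, divides by the circle action, and applies the homotopy exact sequence and Whitehead's theorem [FK, Lemmas 20 and 21]. The authors also remark that comparing $X_t$ with its resolution gives the homology version of (2). Together with simple connectivity of the fibers and Whitehead's theorem, that remark is the shortest earlier route to (2) that I know.

The proof of (3) is not written out in [FK]. The reader is asked to adapt the proof of [F, Proposition 7]. As summarized in [FK], one shows that a homeomorphism of fibers preserves the singular set and its stratification by the rank of $M_t(x)$. One then compares the discriminant cubic curves, which are smooth for general $t$ and singular for the special values.

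In 2026, Corrêa and Kollár [CK], Schreieder and Wang [SW], and then all four authors [CKSW] constructed examples with *smooth* total space, disproving the conjecture posed in [FK]. In particular, [CKSW, Theorem 1] gives a homotopy fiber bundle with smooth total space that is not a topological fiber bundle. Its proof uses a quotient construction, a monodromy computation on vanishing cycles, a blow-up and Whitehead's theorem. These papers concern different families and do not reprove the Theorem.

### What is new

The example is from [FK]. So are the vector bundle structure on $X_t\setminus P$, the resolution used in (1), and the idea that the rank of $M_t(x)$ is topologically visible. The contribution here is a simpler proof of the two topological assertions.

* For (2), we cover $X$ by $\{y\ne0\}$ and $\{x\neq0\}$. The first set is a vector bundle, and the second retracts onto $P\times C$. This gives the homotopy equivalence directly. The argument is in the spirit of the homological remark in [FK], but it needs no resolution, homology, fundamental group or Whitehead theorem. It also needs no Milnor fibration.
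* For (3), we show that the set of points of $X_t$ with nonzero sixth local homology group is closed if and only if $t^3\neq1$. This set is a topological invariant by definition. We need no separate proof that homeomorphisms preserve strata, no local normal forms for $X_t$, and no analysis of the discriminant curve.

### Tools

Homology and cohomology have integer coefficients. Besides excision and the usual exact sequences, we use three textbook facts from topology.

**Homotopy invariance** [H2, Theorem 1.6]. Homotopic maps from a paracompact space pull a vector bundle back to isomorphic bundles.

**Gluing** [H1, Propositions 4G.1 and 4G.2]. Let $Z=A\cup B$ be an open cover of a metrizable space, and let $Z'\subset Z$. If the inclusions $Z'\cap A\subset A$, $Z'\cap B\subset B$ and $Z'\cap A\cap B\subset A\cap B$ are homotopy equivalences, then so is $Z'\subset Z$.

**Duality** [S, Theorem 6.9.10]. If $A$ is a closed subset of an oriented real $n$-manifold $W$, then $H_k(W,W\setminus A)\cong H_c^{n-k}(A)$. Here $H_c^*$ is Alexander–Spanier cohomology with compact supports.

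## 2. Two computations and two open sets

Expanding $f_t$ gives $f_t(x,y)=x\cdot q_t(y)$, where the dot product is bilinear and

$$
q_t(y)=(ty_1^2+2y_2y_3,\ \ ty_3^2+2y_1y_2,\ \ ty_2^2+2y_1y_3).
$$

**Lemma 1.** *Let $t\in C$.*

*(a) If $y\neq0$, then $q_t(y)\neq0$.*

*(b) The matrix $M_t(x)$ has rank one for some $x$ if and only if $t^3=1$.*

*Proof.* (a) Suppose $q_t(y)=0$, that is, $ty_i^2=-2y_jy_k$ whenever $\{i,j,k\}=\{1,2,3\}$. If one coordinate of $y$ vanishes, then all do, because $t\neq0$. If none vanishes, multiplying the three equations gives $t^3=-8$, which is excluded.

(b) If $M_t(x)$ has rank one, then $x\neq 0$, and four of the $2\times2$ minors give

$$
x_2^2=t^2x_1x_3,\qquad x_3^2=t^2x_1x_2,\qquad x_1^2=t^2x_2x_3,\qquad x_2x_3=tx_1^2 .
$$

The first two equations show that $x_1\ne0$. The last two then give $t^3=1$. Conversely, if $t^3=1$, every row of $M_t(1,1,t)$ is a nonzero multiple of $(t,1,t)$. ∎

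Cover $X$ by the open sets

$$
U=X\cap\{y\neq0\},\qquad V=X\cap\{x\ne0\}.
$$

They have the following two properties.

**(A)** *The map $U\to\mathbb P^2\times C$, $([x:y],t)\mapsto([y],t)$, is a vector bundle of rank two, and $U\cap V$ is the complement of its zero section.*

Indeed, over the chart $y_i=1$, the set $U$ is the kernel of the linear form $x\mapsto x\cdot q_t(y)$ on the trivial bundle $\mathbb C^3$. This form is nowhere zero by Lemma 1(a). A change of chart multiplies $x$ by a nonzero scalar.

**(B)** *The maps $([x:y],t)\mapsto([x:\lambda y],t)$, for $0\le\lambda\le1$, form a deformation retraction of $V$ onto $P\times C$ that preserves $[x]$ and $t$.*

This holds because $f_t(x,\lambda y)=\lambda^2f_t(x,y)$.

## 3. Proof of the Theorem

### Proof of (1)

Off $P$ we have $\partial f_t/\partial x=q_t(y)\neq0$. Along $P$, the polynomial $f_t$ vanishes to order two. So $X_t$ and $X$ are hypersurfaces in smooth varieties, with singular loci $P$ and $P\times C$. These loci have codimension two, so $X_t$ and $X$ are normal by Serre's criterion.

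Let $\sigma:B\to\mathbb P^5$ be the blow-up of $P$, with exceptional divisor $E$. It is covered by three charts $\mathbb P^3\times\{w\in\mathbb C^3:w_i=1\}$, on which

$$
\sigma([x:\lambda],w)=[x:\lambda w],\qquad E=\{\lambda=0\},\qquad \sigma^*f_t=\lambda^2\,x\cdot q_t(w).
$$

Hence $\sigma^*X_t=Y+2E$, where the strict transform $Y=\{x\cdot q_t(w)=0\}$ is smooth by Lemma 1(a). Since $P$ has codimension three in $\mathbb P^5$, we have $K_B=\sigma^*K_{\mathbb P^5}+2E$. Adjunction gives

$$
K_Y=(K_B+Y)|_Y=(\sigma|_Y)^*K_{X_t}.
$$

So $X_t$ has a crepant resolution, and its singularities are canonical. ∎

### Proof of (2)

By (A) and homotopy invariance, the vector bundle $U_D\to\mathbb P^2\times D$ is isomorphic to $U_t\times D$. Removing the zero section identifies $(U\cap V)_D$ with $(U\cap V)_t\times D$. Therefore $U_t\subset U_D$ and $(U\cap V)_t\subset(U\cap V)_D$ are homotopy equivalences.

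By (B), the inclusion $V_t\subset V_D$ deformation retracts onto $P\times\{t\}\subset P\times D$, so it too is a homotopy equivalence. By gluing, so is $X_t\subset X_D$. ∎

### Proof of (3)

For $x\ne0$ the matrix $M_t(x)$ is nonzero, so its rank is $1$, $2$ or $3$.

**Lemma 2.** *Let $t\in C$ and $a=[x:0]\in P$. Then $H_6(X_t,X_t\setminus a)$ is $0$, $\mathbb Z$ or $\mathbb Z/2$, according as $M_t(x)$ has rank $1$, $2$ or $3$.*

*Proof.* Let $Q$ be the fiber over $a$ of the retraction $V_t\to P$ in (B). It is closed in $V_t$ and meets $P$ only at $a$. The map $y\mapsto[x:y]$ identifies it with the quadratic cone

$$
\{y\in\mathbb C^3: y^{\mathsf T}M_t(x)\,y=0\},
$$

with $a$ as the vertex. Thus $Q\setminus a\cong K\times\mathbb R$, where $K=(Q\setminus a)/\mathbb R_{>0}$ is the link of the cone.

By (B), the pair $(V_t,V_t\setminus Q)$ deformation retracts onto $(P,P\setminus a)$. So its homology vanishes outside degree $4$. The set $W=V_t\setminus P$ is a complex manifold of real dimension $8$. We obtain

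$$
\begin{aligned}
H_6(X_t,X_t\setminus a)
&\cong H_6(V_t,V_t\setminus a) &&\text{(excision)}\\
&\cong H_5(V_t\setminus a,\,V_t\setminus Q) &&\text{(exact sequence of the triple)}\\
&\cong H_5(W,\,W\setminus Q) &&\text{(excision of } P\setminus a)\\
&\cong H_c^3(Q\setminus a) &&\text{(duality)}\\
&\cong H^2(K) &&(Q\setminus a\cong K\times\mathbb R).
\end{aligned}
$$

The second line uses the vanishing of $H_6$ and $H_5$ of $(V_t,V_t\setminus Q)$. The third is valid because $P\setminus a$ is closed in $V_t\setminus a$ and lies in the open set $V_t\setminus Q$.

After a linear change of $y$, there are three cases.

* *Rank 1.* The cone is the plane $y_1^2=0$. So $K=S^3$ and $H^2(K)=0$.
* *Rank 2.* The cone is $y_1y_2=0$. So $K$ consists of two 3-spheres meeting in a circle, and Mayer–Vietoris gives $H^2(K)\cong H^1(S^1)=\mathbb Z$.
* *Rank 3.* The cone is $y_1y_3=y_2^2$, which is $\mathbb C^2/\{\pm1\}$ via $(u,v)\mapsto(u^2,uv,v^2)$. So $K=\mathbb{RP}^3$ and $H^2(K)=\mathbb Z/2$. ∎

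Now define

$$
S_t=\{a\in X_t: H_6(X_t,X_t\setminus a)\neq0\}.
$$

Any homeomorphism $X_t\to X_s$ carries $S_t$ onto $S_s$. Since $X_t\setminus P$ is a real $8$-manifold, $S_t$ lies in $P$. By Lemma 2,

$$
S_t=P\setminus R_t,\qquad\text{where } R_t=\{[x:0]:\operatorname{rank}M_t(x)=1\}.
$$

The set $R_t$ is a proper algebraic subset of $P$, because $\det M_t(1,0,0)=-t\ne0$. Hence $S_t$ is dense in $P$, and it is closed in $X_t$ exactly when $R_t$ is empty. By Lemma 1(b),

$$
S_t\text{ is closed in }X_t\iff t^3\neq1 .
$$

So $X_t$ and $X_s$ are not homeomorphic when $t^3=1\neq s^3$. Every neighborhood of such a $t$ contains such an $s$. This proves (3) and completes the proof of the Theorem. ∎

## 4. Other nets of conics

The same proof applies to any family $x\cdot q_t(y)=0$ in which $q_t$ is a triple of ternary quadratic forms that depends holomorphically on $t$ and has no common zero in $\mathbb P^2$.

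Parts (1) and (2) used nothing else. The three forms are linearly independent, since two conics always meet. So $x\cdot q_t\neq0$ for $x\ne0$, and Lemma 2 holds. A sum of two non-proportional squares has rank two, so $R_t$ is again a proper algebraic subset of $P$. Therefore $R_t=\overline{S_t}\setminus S_t$, and *the number of double lines in the net of conics is a topological invariant of the cubic fourfold.*

For example, consider

$$
x_1y_1^2+x_2y_2^2+x_3(y_3^2+t\,y_1y_2)=0,\qquad t\in\mathbb C .
$$

The three conics have no common point for any $t$. The double lines in the net are $y_1^2,y_2^2,y_3^2$ when $t=0$, and only $y_1^2,y_2^2$ when $t\neq0$. So this four-term equation defines a homotopy fiber bundle over all of $\mathbb C$, whose fibers are normal with canonical singularities, and whose central fiber is homeomorphic to no other fiber.
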